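# One step per doubling: a short proof of Törmä's theorem on countable SFT covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Törmä showed that a countable multidimensional sofic shift need not have a countable SFT cover. He gave three necessary conditions for a vertically constant shift to have such a cover, and proved them sufficient when the rows lie in a countable sofic shift. We give short, complete proofs of these results. Both the sufficiency theorem and a counterexample come from one elementary SFT, made of vertical strips whose widths double.

## 1. Introduction

A subshift is *sofic* if it is the image of a shift of finite type (SFT) under a block code. It is *countably covered* if the SFT can be chosen to have countably many configurations. The *lift* of $y\in\Gamma^{\mathbb Z}$ to $\mathbb Z^d$ is the configuration $(n_1,\dots,n_d)\mapsto y_{n_1}$. The lifts of the points of a subshift $Y\subseteq\Gamma^{\mathbb Z}$ form a subshift $Y^{(d)}$. These are exactly the vertically constant subshifts.

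Törmä's *countable cover conditions* on $Y$ are:

- **(A1)** $Y$ is defined by a computably enumerable list of forbidden words.
- **(A2)** Every point of $Y$ is ultimately periodic to the left and to the right.
- **(A3)** Given nonempty words $u,v,w$, it is decidable whether ${}^\infty u\,v\,w^\infty\in Y$.

**Theorem 1** (Törmä [T20]). *Let $d\ge2$.*

**(a)** *If $Y^{(d)}$ is countably covered, then $Y$ satisfies (A1)–(A3).*

**(b)** *If $Y$ satisfies (A1)–(A3) and is contained in a countable one-dimensional sofic shift, then $Y^{(d)}$ is countably covered.*

**(c)** *There is a countable, vertically constant, sofic $\mathbb Z^d$-shift that is not countably covered.*

### Previous proofs

The hard part is (b). Its proof in [T20] starts from a normal form of Pavlov and Schraudner [PS] and runs a counter machine with an oracle in a cone. This machine must be restarted periodically, but only after it has finished. To arrange that, a second machine runs in every cell of a grid. Neighbouring copies exchange signals to simulate a family of deterministic Robinson-type tile sets [R, K], and the simulated tilings trigger the restarts. Growth estimates and a separate construction for small grids make the layers fit together. For (c), soficity of the example is deduced from the simulation theorem of Durand–Romashchenko–Shen and Aubrun–Sablik [DRS, AS].

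Törmä later extended these constructions into a toolbox and proved the analogue of (b) for subshifts of gap width shifts with a computable gap function [T26]. I know of no simpler proof of Theorem 1 than the original one.

### What is new

The new ingredient is the construction in Sections 2 and 3. The computation runs *horizontally*, in infinitely many copies stacked periodically on top of each other. At every step we discard every second copy, so each survivor has twice as much room. This has three consequences.

1. The machine never runs out of room, so no time or space bound is needed in advance.
2. Each step involves one binary choice, so a halting computation gives only finitely many configurations.
3. We make each step as wide as the vertical period. A limit configuration, in which the period is infinite, then contains at most one step. Such configurations are easy to count.

The restarts, the second machine, the simulated tile sets, the oracle and the growth estimates all disappear. The same strips, with no machine in them, prove (c) without the simulation theorem. I do not address the gap width theorem, or the question in [T20] of whether (A1)–(A3) always suffice.

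Several ideas are borrowed. Running one test for each pair of period breaks (Section 4) is Törmä's idea, and the proof of (a), included for completeness, is essentially his. Unary counters in countable SFTs appear in [ST]. Forcing squares with a diagonal is folklore. Period doubling is familiar from [R] and from the binary tiling of the hyperbolic plane.

We quote only two textbook results: counter machines compute all computable functions, and one-dimensional sofic shifts have right-resolving presentations. Each is stated where it is used.

### Conventions

All SFTs are built on $\mathbb Z^2$. For $d>2$, make them constant in the remaining directions.

We describe configurations column by column. A column carries finitely many *labels*, which are symbols from finite sets repeated in all its cells. It also carries finitely many *subsets of $\mathbb Z$*, each stored as one bit per cell. An equation or inclusion between Boolean combinations of such sets and their bounded translates, in nearby columns, is a local rule. So is any condition on the labels of nearby columns. All our rules are combinations of these, so they define SFTs. Intervals are intervals of integers, and $A+B$ is the sumset.

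A *marker* is a position $a\in\mathbb Z\cup\{\pm\infty\}$, stored by labelling each column $x$ according to whether $x<a$, $x=a$ or $x>a$. The allowed pairs of adjacent labels are $(<,<)$, $(<,=)$, $(=,>)$ and $(>,>)$. An inequality $a\le b$ between markers is a local rule: $x\ge b$ implies $x\ge a$. A rule about "column $a$" is void when $a$ is infinite.

Finite products and finite disjoint unions of countable SFTs are countable SFTs, and remain so when local rules are added.

## 2. Doubling strips

We define an SFT $D$. It has two markers $s\le e$, and the columns $x$ with $s\le x\le e$ are *active*. Some active columns are labelled *last*, and column $e$ must be one of them. Cutting after each last column divides the active columns into intervals, called *strips*. A strip is *finite* if it has finitely many columns. The leftmost column of a strip, if there is one, is called *first*.

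Each active column carries two sets: a colouring $E$ and a *clock* $C$. Inactive columns carry only the marker labels. The set of *floors* is
$$F=E\,\triangle\,(E+1),$$
the set of heights at which the colour changes. Call a set $U$ in the same column *grounded* if $U\subseteq F\cup(U+1)$. This says that every maximal interval of $U$ starts at a floor or is unbounded below.

The rules are as follows.

- **(D1)** $E$, and hence $F$, is the same in all columns of a strip.
- **(D2)** $C=F$ in a first column, and $C=\mathbb Z$ in a last column. If columns $x$ and $x+1$ lie in the same strip, then $C_{x+1}$ is the *disjoint* union of $F$ and $C_x+1$.
- **(D3)** If a strip with sets $E,F$ is followed by a strip with floors $F'$, then $F'=F\cap E$.
- **(D4)** Every clock is grounded.

Here is one vertical period of the clocks in strips of widths 1, 2 and 4. The floors of a strip are its full rows.

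```
height 3    # | . # | . . . #
height 2    # | # # | . . # #
height 1    # | . # | . # # #
height 0    # | # # | # # # #
```

Call a configuration *regular* if it has a finite strip, and *degenerate* otherwise.

**Lemma 2.**

1. *A degenerate configuration has at most two strips, and each has at most one floor.*
2. *In a regular configuration, $s$ is finite and the strips form a finite or infinite sequence $S_0,S_1,\dots$ of widths $m,2m,4m,\dots$. In a strip of width $p$, the set $F$ is a coset of $p\mathbb Z$, and the clock in the $t$-th column is $F+[0,t)$.*
3. *Conversely, every such sequence of strips can be filled with sets obeying the rules. A finite sequence has finitely many fillings.*

*Proof.* There are at most two infinite strips. Given $t\ge1$, an infinite strip contains columns $x,\dots,x+t+1$ for some $x$. By (D2), $C_{x+t}\supseteq F+[0,t)$, and $C_{x+t}+1$ is disjoint from $F$. So no two floors are at distance $t$. Thus every infinite strip has at most one floor, which proves 1.

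In a strip of finite width $p$, rule (D2) gives the clock $F+[0,t)$ in the $t$-th column. Disjointness says that distinct floors are at distance at least $p$. The condition in the last column says that $F+[0,p)=\mathbb Z$. Hence $F$ is a coset of $p\mathbb Z$. The set $E$ consists of every second interval $f+[0,p)$, $f\in F$. Therefore
$$F\cap E\ \text{ is a coset of }2p\mathbb Z,\qquad E=(F\cap E)+[0,p).\tag{1}$$
By (D3), any neighbour of a finite strip has infinitely many floors, so it is finite too. Thus all strips are finite, and by (1) their widths double from left to right. A positive integer cannot be halved forever, so there is a leftmost strip. This proves 2.

For 3, choose the coset $F$ in $S_0$ in one of $m$ ways. In each strip in turn, choose one of the two sets $E$ with the given floors. This determines the floors of the next strip. The clocks $F+[0,t)$ satisfy (D2) and (D4). ∎

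## 3. One machine step per strip

A *counter machine* has finitely many counters with values in $\mathbb N$ and finitely many states. These include an initial state and two halting states, *accept* and *reject*. In a non-halting state, the state and the set of counters equal to zero determine the next state and a change of $0$, $+1$ or $-1$ for each counter. A zero counter is never decremented. Every computable function on $\mathbb N^r$ can be computed by such a machine, started with the arguments in its first $r$ counters and zero in the others [M, Chapter 11].

The next lemma says that a group of markers can force another marker $b$ to appear, while allowing it a prescribed delay.

**Lemma 3.** *Let $r\ge1$. Let $\rho$ be a translation-invariant function from integer tuples $a=(a_1<\dots<a_r)$ to $\mathbb N\cup\{\infty\}$. Suppose $\rho$ is computed by an algorithm that always halts, with $\infty$ as a possible output symbol. Then there is a countable SFT with markers $a_1\le\dots\le a_r$ and $b$ such that, for every integer tuple $a=(a_1<\dots<a_r)$:*

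**(i)** *for every $b\le a_r+\rho(a)$, finite or infinite, some configuration has the markers $a,b$;*

**(ii)** *if some configuration has the markers $a$ and $b=+\infty$, then $\rho(a)=\infty$.*

*Proof.* Take a counter machine $M$ that halts on all inputs and behaves as follows on the input $(a_l-a_1+1)_{l=1}^r$. It computes $\rho(a)$, and accepts if $\rho(a)=\infty$. Otherwise it counts down from $\rho(a)$ and rejects, having made at least $\rho(a)$ steps.

**The SFT.** Add to $D$ the marker $b$ and markers $a_l$ with $s=a_1\le\dots\le a_r\le e$. Each strip also carries the following data, the same in all its columns: a state $q$ of $M$, a set $\zeta$ of counter indices, and a grounded set $U_l$ for each counter $l$. In a strip of width $p$, the set $F+[0,c)$ will represent the value $c\in[0,p]$. We impose four more rules.

- **(M1) Input.** Column $a_r$ is last, and no column $x$ with $a_1\le x<a_r$ is last. In column $a_1$, the state is initial and $U_l=\emptyset$ for $l>r$. For $l\le r$, we have $U_l=C$ in column $a_l$.
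- **(M2) Zero tests.** If $l\in\zeta$, then $U_l=\emptyset$. Otherwise $F\subseteq U_l$.
- **(M3) Step.** Suppose a strip is followed by another, whose data we write with primes. Then $q$ is not halting, and $q'$ is the state prescribed by $(q,\zeta)$. With $V_l=U_l\cap E$,
$$U_l'=\begin{cases}V_l&\text{if $(q,\zeta)$ leaves counter $l$ unchanged,}\\ F'\cup(V_l+1)&\text{if it increments counter $l$,}\\ V_l\cap(V_l-1)&\text{if it decrements counter $l$.}\end{cases}$$
- **(M4) End.** In column $e$ the state is halting, and if it is *reject*, then $b\le e$.

**Regular configurations.** By (M1) and Lemma 2, a configuration is regular exactly when all the $a_l$ are finite, and then $S_0=[a_1,a_r]$. The clock in column $a_l$ represents $a_l-a_1+1$. So $S_0$ holds the initial state and input of $M$.

Suppose that $U_l=F+[0,c)$ in a strip of width $p$, where $0\le c\le p$. Rule (M2) says exactly that $l\in\zeta$ if and only if $c=0$. If there is a next strip, then (1) gives $V_l=F'+[0,c)$. Since $F'$ is a coset of $2p\mathbb Z$ and $c<2p$, the three sets in (M3) are
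$$F'+[0,c),\qquad F'+[0,c+1),\qquad F'+[0,c-1).$$
The new value is again at most the width $2p$. By induction, $S_t$ holds the state and counters of $M$ after $t$ steps.

Let $T$ be the running time of $M$ on this input. By (M3) and (M4), the strips are exactly $S_0,\dots,S_T$. Hence $e$ is finite, is determined by $a$, and satisfies $e\ge a_r+T$. If $b=+\infty$, then (M4) forces $M$ to accept. This proves (ii).

For (i), lay out $T+1$ doubling strips starting with $[a_1,a_r]$, fill them by Lemma 2, and write the run of $M$ into them. The sets $F+[0,c)$ are grounded, and (M1)–(M3) hold by the calculation above. Rule (M4) holds too, because if $M$ rejects, then
$$b\le a_r+\rho(a)\le a_r+T\le e.$$

**Countability.** There are countably many positions of the markers. Each gives only finitely many regular configurations, since the strips and the run are determined and have finitely many fillings.

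A degenerate configuration has at most two strips, which can be placed in countably many ways. Each has at most one floor. So $E$ is empty, a half-line or $\mathbb Z$, and every grounded set is a union of at most two intervals. Hence there are countably many possible contents for one column. One column determines its whole strip: only the clock varies, and (D2) can be read backwards as $C_x+1=C_{x+1}\setminus F$. So there are countably many degenerate configurations. ∎

Apply the lemma to $(a_1,\dots,a_r)\mapsto\rho(-a_r,\dots,-a_1)$ and reflect the plane. This gives the *mirror version* of Lemma 3, with $b\ge a_1-\rho(a)$ in (i) and $b=-\infty$ in (ii).

## 4. Proof of Theorem 1(b)

Given $P\ge1$, call $n$ a *defect* of a sequence $z$ if $z_n\ne z_{n-P}$. The following fact is well known (compare [PS, Lemma 4.8]).

**Lemma 4.** *For every countable one-dimensional sofic shift there are $P$ and $K$ such that each of its points has at most $K$ defects.*

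*Proof.* A sofic shift is the set of label sequences of the bi-infinite walks in a finite directed graph in which the edges leaving any vertex have distinct labels [LM, Theorem 3.3.2]. Let the graph have $N$ vertices. Call an edge *internal* if its ends lie in the same strongly connected component.

Suppose two internal edges leave the same vertex. Extend them to closed walks $\alpha$ and $\beta$ at that vertex. The walks $\cdots\alpha\alpha.\gamma_1\gamma_2\cdots$ with $\gamma_i\in\{\alpha,\beta\}$ have distinct label sequences, contradicting countability. So every component containing an edge is a simple cycle.

Let $P$ be a common multiple of the cycle lengths. A walk never returns to a component it has left, so it uses at most $N$ non-internal edges. If its edges at times $n-P,\dots,n$ are all internal, they run around one cycle, and $n$ is not a defect. Take $K=(P+1)N$. ∎

Let $Y$ be as in (b), and take $P,K$ from Lemma 4 for a countable sofic shift containing $Y$. If $y\in Y$ has defects $a_1<\dots<a_k$, its *type* is the list of words
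$$\tau=(\tau_1,\dots,\tau_k),\qquad \tau_l=y_{[a_l-P,\,a_l]}.$$
There are finitely many types. For each type $\tau$ we build a countable SFT $X_\tau$ whose columns carry labels forming a sequence $z\in\Gamma^{\mathbb Z}$. We show that $z$ always lies in $Y$, and that every point of $Y$ of type $\tau$ occurs as $z$. The disjoint union of the $X_\tau$ is then the required cover.

**The base layer.** It consists of $z$ and markers $a_1\le\dots\le a_k$, with the following local rules.

- **(B1)** The finite markers are distinct, and they are exactly the defects of $z$.
- **(B2)** If $a_l$ is finite, then $z_{[a_l-P,\,a_l]}=\tau_l$.
- **(B3)** For each of the finitely many $P$-periodic sequences outside $Y$, fix a subword of it that does not occur in $Y$. These words do not occur in $z$.

This layer is countable, because $z$ has finitely many defects. Put $a_0=-\infty$ and $a_{k+1}=+\infty$.

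Some markers may be infinite, so any block $a_i,\dots,a_j$ could be the full set of defects. We add one test for each block.

**The tests.** Fix $1\le i\le j\le k$. For an integer tuple $a=(a_i<\dots<a_j)$, define a sequence $\hat z$ as follows.

- On $[a_i-P,a_i]$ it equals $\tau_i$.
- For $n>a_i$, the letter $\hat z_n$ is the last letter of $\tau_l$ if $n=a_l$ with $i<l\le j$. Otherwise $\hat z_n=\hat z_{n-P}$.
- For $n<a_i-P$, we set $\hat z_n=\hat z_{n+P}$.

In a base configuration in which $a_i,\dots,a_j$ are finite, $z$ obeys the same recursions up to the neighbouring defects. Hence
$$z_n=\hat z_n\qquad\text{whenever }a_{i-1}<n<a_{j+1}.\tag{2}$$

We have $\hat z={}^\infty u\,v\,w^\infty$, where $v=\hat z_{[a_i-P,\,a_j]}$ and $u,w$ are the prefix and suffix of $v$ of length $P$. Define $\rho_{ij}(a)$ by the following algorithm. Translate $a$ so that $a_i=0$, and use (A3) to decide whether $\hat z\in Y$. If so, output $\infty$. If not, use (A1) to search for an $R\in\mathbb N$ such that $\hat z_{[a_i-R,\,a_j+R]}$ contains a forbidden word, and output $R$. This algorithm always halts.

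Let $X_{ij}^+$ be the SFT that Lemma 3 gives for $\rho_{ij}$, and let $X_{ij}^-$ be its mirror version. To form $X_\tau$, add to the base one layer $X_{ij}^+\sqcup X_{ij}^-$ for each pair $i\le j$. Require the tuple of markers in this layer to equal $a_i,\dots,a_j$. Require its marker $b$ to equal $a_{j+1}$ in $X_{ij}^+$, and $a_{i-1}$ in $X_{ij}^-$. Then $X_\tau$ is a countable SFT.

**Every $z$ lies in $Y$.** If no marker of the base is finite, then $z$ is $P$-periodic, and $z\in Y$ by (B3). Otherwise let $a=(a_i,\dots,a_j)$ be the finite markers. Then $a_{i-1}=-\infty$ and $a_{j+1}=+\infty$, so $z=\hat z$ by (2). Whichever of $X_{ij}^\pm$ is used, (ii) gives $\rho_{ij}(a)=\infty$. Thus $z\in Y$.

**Every $y\in Y$ of type $\tau$ occurs.** Put $z=y$, with the markers at its defects. This satisfies (B1)–(B3). Fix $i\le j$ and let $R=\rho_{ij}(a_i,\dots,a_j)$. We claim that
$$a_{j+1}\le a_j+R\qquad\text{or}\qquad a_{i-1}\ge a_i-R.$$
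This is trivial if $R=\infty$. If $R$ is finite and both inequalities fail, then by (2) the point $y$ agrees with $\hat z$ on $[a_i-R,a_j+R]$. It then contains a forbidden word, which is impossible.

By (i), we can fill the layer from $X_{ij}^+$ in the first case and from $X_{ij}^-$ in the second. Different layers interact only through the base, so these choices form a configuration of $X_\tau$. ∎

## 5. Proof of Theorem 1(a) and (c)

*Proof of (a).* Let $\phi$ map a countable SFT $X$ onto $Y^{(d)}$. By compactness, a word fails to occur in $Y$ if and only if, for some large enough $n$, no pattern on $[-n,n]^d$ obeying the rules of $X$ is mapped by $\phi$ to a pattern showing that word at the origin. This gives (A1).

Fix $y\in Y$. The preimage of its lift is nonempty, compact and invariant under the vertical shifts $\{0\}\times\mathbb Z^{d-1}$. Take a minimal nonempty closed subset $L$ of it that is invariant under these shifts. Being countable and compact, $L$ has an isolated point $x$. The vertical orbit of $x$ is open in $L$, so by minimality it is all of $L$. Thus $L$ is discrete and compact, hence finite. So $x$ has some period $p$ in every vertical coordinate direction.

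The configurations of $X$ with these periods, read as sequences of vertical slices, form a countable one-dimensional SFT over a finite alphabet. By Lemma 4, the sequence of slices of $x$ is ultimately periodic in both directions. Hence so is $y$, which gives (A2).

Such an $x$ has a finite description. Given $y={}^\infty u\,v\,w^\infty$ and a description, a finite check tells whether it describes a point of $X$ that maps to the lift of $y$. So $y\in Y$ is semidecidable. By (A1), so is $y\notin Y$. This gives (A3). ∎

*Proof of (c).* Let $y^*\in\{0,1\}^{\mathbb Z}$ be the indicator of $\{1,2,4,8,\dots\}$, and let $Y$ be its orbit closure. It consists of the shifts of $y^*$ and the sequences with at most one 1. So $Y^{(d)}$ is countable. Since $y^*$ is not ultimately periodic, (a) shows that $Y^{(d)}$ is not countably covered.

To see that it is sofic, add to $D$ the rules that $e=+\infty$ and that column $s$ is last. Map first columns to 1 and all other columns to 0. By Lemma 2, regular configurations exist and have strips of widths $1,2,4,\dots$, so they map to lifts of shifts of $y^*$. A degenerate configuration has at most one first column. The image is therefore a subshift of $Y^{(2)}$ containing the lift of $y^*$, so it equals $Y^{(2)}$. ∎

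**Remark.** Condition (A3) is needed in (b) only for countability. Without it, let $M$ simply search for a forbidden word in $\hat z$, running forever when $\hat z\in Y$. In that case the strips continue forever and $e=+\infty$, so (i) and (ii) of Lemma 3 still hold. Section 4 then shows that $Y^{(d)}$ is sofic whenever $Y$ satisfies (A1) and lies in a countable sofic shift. This also removes the simulation theorem from Törmä's second counterexample, which violates (A3) and consists of nondecreasing sequences over $\{0,1,2,3\}$.
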